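\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{frontmatter}
\title{A short proof of the existence of monotone waves for
non-monotone and non-local monostable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Trofimchuk--Pinto--Trofimchuk
theorem on monotone wavefronts for non-local delayed diffusive equations
with a non-monotone birth function. The original proof depends on the
sign of the fundamental solution of a linear integro-differential
equation. We use the minimum of two exponentials in its place.
Convolution with this explicit function turns the profile equation into
an order-preserving fixed point problem, which is then solved with one
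upper solution and Helly's theorem. Critical and non-critical parameters
are treated together. As a supplement, we use the same function to prove
uniqueness of the front among all semi-wavefronts.
\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

\paragraph{Introduction}
This note concerns increasing wavefronts $u(t,x)=\phi(x+ct)$ of the
population model
\begin{equation}\label{pde}
u_t(t,x)=u_{xx}(t,x)-u(t,x)+\int_\R K(x-y)g(u(t-h,y))\,dy,\qquad h\ge0,
\end{equation}
whose birth function $g$ has negative slope at the positive equilibrium.
When $K$ is the Dirac mass, (\ref{pde}) is the local diffusive equation
of Mackey--Glass type. The usual comparison principle is not available
for these models, and their fronts may oscillate.

Wu and Zou \cite{WZ} constructed monotone fronts for some
non-quasi-monotone equations by means of the exponential ordering of
Smith and Thieme \cite{ST}. The resulting conditions are in general not
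sharp, see the discussion in \cite{HT}. Sharp conditions, expressed
through real zeros of characteristic functions, were later found for the
delayed and the non-local KPP--Fisher equations \cite{FZ,GT1,KO}, and for
the local version of (\ref{pde}) with smooth unimodal $g$ \cite{GT2}. For
general kernels, the existence criterion is due to Trofimchuk, Pinto and
Trofimchuk \cite[Theorem 3]{TPT}. Our purpose is to simplify its proof.

The proof in \cite{TPT} has three parts. The longest one shows that the
fundamental solution of a linear non-local equation is negative. It uses
Fourier inversion, the location of complex characteristic roots,
asymptotic expansions at both infinities, and continuation in a
parameter. The second part applies an existence theorem for convolution
equations from \cite{GPT}, which rests on approximations of the
nonlinearity and on upper and lower solutions. The third part reaches the
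critical parameters by a further limit of profiles. We know of no other
proof for general kernels. In particular, the later iteration scheme of
\cite{HT} takes the sign of the fundamental solution as a hypothesis and
verifies it by quoting \cite{TPT}.

The proof given here needs no fundamental solution, no complex roots and
no lower solution. Beyond calculus, it uses only the theorems of Fubini,
Lebesgue and Helly.

\paragraph{Main assumptions}
We keep the hypotheses of \cite{TPT}.

\medskip
\noindent{\bf(M)} The function $g:\R_+\to\R_+$ is continuous, it is
positive on $(0,\infty)$, and its fixed points are $0$ and $\kappa>0$.
The derivatives $a:=g'(0)$ and $-b:=g'(\kappa)$ exist, with $a>1$ and
$b>0$.

\medskip
\noindent{\bf(ST)} The function $f(s):=g(s)+bs$ is non-decreasing on
$[0,\kappa]$.

\medskip
\noindent{\bf(K)} The kernel $K$ is a probability density, and
$\int_\R e^{-zs}K(s)\,ds$ is finite for all real $z$.

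\medskip
By {\bf(M)}, $g(s)>s$ on $(0,\kappa)$ and $g(s)<s$ on $(\kappa,\infty)$.
Let $k$ denote the measure $K(s-ch)\,ds$, and write
\[
(k*y)(t)=\int_\R y(t-s)\,k(ds),\qquad \hat k(z)=\int_\R e^{-zs}\,k(ds).
\]
We never use the fact that $k$ has a density, so all the arguments cover
the local equation too.

\paragraph{Main results: existence}
The profile of a wavefront is a non-negative $C^2$ solution of
\begin{equation}\label{prof}
\phi''-c\phi'-\phi+k*g(\phi)=0
\end{equation}
with $\phi(-\infty)=0$ and $\phi(+\infty)=\kappa$. The characteristic
functions at the two equilibria are
\[
\chi_0(z)=Q(z)+a\hat k(z),\qquad \chi_\kappa(z)=Q(z)-b\hat k(z),
\qquad\mbox{where } Q(z)=z^2-cz-1.
\]
As in \cite{TPT}, let $\cD_0$ be the set of $(h,c)\in\R_+\times\R$ for
which $\chi_0$ has exactly two distinct positive zeros. Let $\cD_\kappa$
be the set for which $\chi_\kappa$ has a simple positive zero and a
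simple negative zero, and put
$\cD_{\mathfrak L}=\overline{\cD}_0\cap\cD_\kappa$. We shall only need
the following property, in which multiplicities play no role.

\medskip
\noindent{\bf(R)} There are $\mu>0$ and $\lambda_-<0<\lambda_+$ such that
$\chi_0(\mu)=\chi_\kappa(\lambda_-)=\chi_\kappa(\lambda_+)=0$.

\begin{thm}\label{T1}
Let {\rm\bf(M)}, {\rm\bf(ST)} and {\rm\bf(K)} hold, and let
$g(s)\le g'(0)s$ on $[0,\kappa]$. If
$(h,c)\in\overline{\cD}_{\mathfrak L}$, or more generally if {\rm\bf(R)}
holds, then (\ref{pde}) has a wavefront $\phi(x+ct)$ with $\phi'>0$ on
$\R$.
\end{thm}

This contains \cite[Theorem 3]{TPT} in full, including the boundary of
$\cD_{\mathfrak L}$.

\paragraph{Main results: uniqueness}
The next result is a supplement and is not used in the proof of
Theorem~\ref{T1}. By a semi-wavefront we mean a bounded positive solution
of (\ref{prof}) with $\phi(-\infty)=0$ and
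$\liminf_{t\to+\infty}\phi(t)>0$.

\begin{thm}\label{T2}
Let {\rm\bf(M)}, {\rm\bf(ST)}, {\rm\bf(K)} and {\rm\bf(R)} hold. Suppose
that $g$ is $C^1$ near $\kappa$ and that $g(s)=as+O(s^{1+\theta})$ as
$s\to0^+$, for some $\theta>0$. Then every semi-wavefront is a strictly
increasing wavefront, and any two of them differ by a translation.
\end{thm}

Under the same regularity conditions, \cite[Theorem 4]{TPT} gives
uniqueness among monotone fronts for $(h,c)\in\cD_{\mathfrak L}$.
Monotonicity of all semi-wavefronts is obtained there for the local
equation only \cite[Theorem 6]{TPT}. That statement does not list the
regularity conditions, which we do use.

\paragraph{An auxiliary result}
Equation (\ref{prof}) can be written as
\begin{equation}\label{prof2}
\cL\phi+k*f(\phi)=0,\qquad\mbox{where } \cL y:=y''-cy'-y-b\,k*y .
\end{equation}
Given zeros $\lambda_-<0<\lambda_+$ of $\chi_\kappa$, set
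\[
p=-\lambda_-\lambda_+>0,\qquad
E_\pm(t)=\frac{p\,e^{\lambda_\pm t}}{\lambda_+-\lambda_-},\qquad
E=\min\{E_-,E_+\}.
\]
Then $\cL E_\pm=0$, and $E$ is a positive function with $\int_\R E=1$.

\begin{lemma}\label{key}
There is a function $m\ge0$ with $\int_\R m=p-1-b$ such that
\begin{equation}\label{id}
E*y\in C^2(\R),\qquad \cL(E*y)=m*y-py
\end{equation}
whenever $y$ is bounded and continuous, or $y(t)=e^{zt}$ with
$\lambda_-<z<\lambda_+$.
\end{lemma}

Hence the substitution $\phi=E*y$ changes (\ref{prof2}) into
$py=m*y+k*f(E*y)$, and both terms on the right are monotone in $y$.

Several ideas in this note are borrowed. The splitting (\ref{prof2}) is
that of \cite{TPT}, where a slightly larger constant is used in place of
$b$. Substituting the Green operator of a simple model equation is
Azbelev's $W$-method \cite{AMR}, and the order that it induces on
profiles is a two-sided, second-order analogue of the exponential
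ordering of \cite{ST,WZ}. The passage from an upper solution to a front
follows Weinberger \cite{W} and Yagisita \cite[Proposition 2]{Y}; we
replace their maximum by a convex combination, as in Browder's
approximation of fixed points \cite{B}. The uniqueness proof ends with
the sliding method \cite{BN}, as in \cite{TPT0,TPT}. Our contribution is
the observation that, for the kernel $E$ built from the real zeros of
$\chi_\kappa$, the remainder $m$ is non-negative.

Lemma~\ref{key} is proved in Section~\ref{S2} and Theorem~\ref{T1} in
Section~\ref{S3}. Section~\ref{S4} contains the supplement on uniqueness.

\section{Non-negativity of the kernel $m$}\label{S2}

\noindent{\it Proof of Lemma~\ref{key}.}
Define $m(t)=(\cL E)(t)$ for $t\ne0$. This function is integrable, since
$E$, $E'$, $E''$ and $k*E$ are integrable on both half-lines. If $t>0$,
then $E-E_-$ vanishes near $t$, so that only the non-local term of $\cL$
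acts on it there:
\[
m(t)=\cL(E-E_-)(t)=b\,k*(E_--E)(t)\ge0 .
\]
In the same way, $m(t)=b\,k*(E_+-E)(t)\ge0$ for $t<0$.

For $y$ as in the lemma, the integrals in
\[
(E*y)(t)=\int_{-\infty}^tE_-(t-s)y(s)\,ds+\int_t^{+\infty}E_+(t-s)y(s)\,ds
\]
converge absolutely. Since $E_-(0)=E_+(0)$ and $E_-'(0)-E_+'(0)=-p$,
differentiation gives
\[
(E*y)'=E'*y,\qquad (E*y)''=E''*y-py,
\]
where $E'$ and $E''$ are the pointwise derivatives on $\R\setminus\{0\}$.
By Fubini's theorem, $k*(E*y)=(k*E)*y$. This proves (\ref{id}). The
choice $y\equiv1$ gives $-1-b=\int_\R m-p$. \hfill$\square$

\begin{remark}\rm
We shall not need the fundamental solution $v$ of $\cL$, but its
negativity, proved in \cite[Section 2]{TPT}, is now immediate. Indeed,
(\ref{id}) with $y=e^{i\omega t}$ gives $\chi_\kappa\hat E=\hat m-p$ on
the imaginary axis, where $|\hat m|\le\int_\R m<p$. So $1/\chi_\kappa$ is
the transform of
\[
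v=-p^{-1}E-p^{-2}\,m*E-p^{-3}\,m*m*E-\cdots<0 .
\]
\end{remark}

\section{Proof of Theorem \ref{T1}}\label{S3}

\paragraph{Step I: condition {\bf(R)} holds on
$\overline{\cD}_{\mathfrak L}$}
Let $(h,c)\in\overline{\cD}_{\mathfrak L}\subset
\overline{\cD}_0\cap\overline{\cD}_\kappa$. The functions $\chi_0$ and
$\chi_\kappa$ are continuous in $(z,h,c)$ and do not vanish at $z=0$.
Hence a bounded sequence of positive zeros, taken along
$(h_j,c_j)\to(h,c)$, accumulates at a positive zero for $(h,c)$. The same
is true of negative zeros.

For $(h_j,c_j)\in\cD_0$, the positive zeros $\mu_j$ of $\chi_0$ satisfy
$\mu_j^2-c_j\mu_j-1<0$ and are therefore bounded. This yields $\mu$.

If $k((-\infty,0))=0$, then $\hat k\le1$ on $\R_+$. Thus
$\chi_\kappa(0)<0$ and $\chi_\kappa(+\infty)=+\infty$, so $\lambda_+$
exists. Otherwise, $k((-\infty,-2\eta])\ge\eta$ for some $\eta>0$. Take
$(h_j,c_j)\in\cD_\kappa$ tending to $(h,c)$. As soon as
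$|c_jh_j-ch|\le\eta$, the corresponding positive zeros $\lambda_j$
satisfy
\[
\lambda_j^2-c_j\lambda_j-1\ge b\eta\,e^{\eta\lambda_j}.
\]
They are therefore bounded, and again $\lambda_+$ exists. Exchanging the
two half-lines gives $\lambda_-$.

\paragraph{Step II: a monotone operator}
From now on we assume {\bf(R)}. Let $X$ be the set of all non-decreasing
functions $y:\R\to[0,\kappa]$, and put
\[
Ty=p^{-1}\bigl(m*y+k*f(E*y)\bigr),\qquad y\in X.
\]
The operator $T$ commutes with translations. It preserves order, by
{\bf(ST)} and because $m\ge0$. Since $\int_\R m=p-1-b$, it acts on
constants by
\begin{equation}\label{const}
Ts=s+p^{-1}(g(s)-s)\ge s,\qquad s\in[0,\kappa],
\end{equation}
with equality only at $0$ and $\kappa$. Consequently $TX\subset X$. Each
function $Ty$ is continuous, because $m,E\in L^1(\R)$. By dominated
convergence, $Ty_n\to Ty$ pointwise whenever $y_n\to y$ pointwise in $X$.
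Applying this to translates of $y$, we get
$(Ty)(\pm\infty)=T(y(\pm\infty))$.

\paragraph{Step III: an upper solution}
The convex function $Q$ is negative at $0$ and at $\mu$, and positive at
$\lambda_+$. Hence $\mu<\lambda_+$, and (\ref{id}) applies to
$e_\mu(t):=e^{\mu t}$. Since $E*e_\mu$ is a multiple of $e_\mu$ and
$\chi_0(\mu)=0$, we have $\cL(E*e_\mu)=-(a+b)\,k*E*e_\mu$. Therefore
\[
m*e_\mu+(a+b)\,k*E*e_\mu=p\,e_\mu .
\]
Let $w=\min\{\kappa,e_\mu\}\in X$. As $f(s)\le(a+b)s$ on $[0,\kappa]$,
the last identity gives $Tw\le e_\mu$. Also $Tw\le T\kappa=\kappa$. Thus
$Tw\le w$.

\paragraph{Step IV: the front}
For $\varepsilon\in(0,1)$, the map
$y\mapsto\varepsilon w+(1-\varepsilon)Ty$ preserves $X$ and its order,
and it sends $w$ below $w$. Its iterates starting from $w$ therefore
decrease to a function $y_\varepsilon\in X$ with
\[
y_\varepsilon=\varepsilon w+(1-\varepsilon)Ty_\varepsilon,
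\qquad y_\varepsilon\le w .
\]
In particular, $y_\varepsilon$ is continuous and
$y_\varepsilon(-\infty)=0$. By (\ref{const}), the limit
$\ell=y_\varepsilon(+\infty)$ satisfies
$\ell\ge\varepsilon\kappa+(1-\varepsilon)\ell$, so $\ell=\kappa$. Hence
some translate $\tilde y_\varepsilon$ of $y_\varepsilon$ satisfies
\[
\tilde y_\varepsilon(0)=\kappa/2,\qquad
|\tilde y_\varepsilon-T\tilde y_\varepsilon|\le\varepsilon\kappa .
\]
By Helly's selection theorem, every sequence in $X$ has a subsequence
that converges at every point. Letting $\varepsilon\to0$ along such a
subsequence, we obtain $y\in X$ with $y=Ty$ and $y(0)=\kappa/2$. This
function is continuous. Its limits at $\pm\infty$ are constants fixed by
$T$, so $y(-\infty)=0$ and $y(+\infty)=\kappa$.

Finally, let $\phi=E*y$. By Lemma~\ref{key}, $\phi\in C^2(\R)$ and
\[
\cL\phi+k*f(\phi)=p\,(Ty-y)=0 .
\]
Thus $\phi$ solves (\ref{prof}). It has the same limits as $y$, and
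$\phi'(t)=\int_\R E(t-s)\,dy(s)>0$ for all $t$. Theorem~\ref{T1} is
proved. \hfill$\square$

\section{Proof of Theorem \ref{T2}}\label{S4}

\paragraph{Step I: bounds and strong comparison}
Let $z_-<0<z_+$ be the zeros of $Q$, and put $\beta=\max|z_\pm|$ and
$G(t)=\min\{e^{z_-t},e^{z_+t}\}/(z_+-z_-)$. The equation $y''-cy'-y=0$
has no non-zero bounded solution, so every bounded non-negative solution
of (\ref{prof}) satisfies
\begin{equation}\label{G}
\phi=G*k*g(\phi).
\end{equation}
In particular, wavefronts are positive, and hence are semi-wavefronts.
Now let $\phi$ be any semi-wavefront. Since $|G'|\le\beta G$,
\begin{equation}\label{har}
|\phi'|\le\beta\phi,\qquad \phi(t-s)\le e^{\beta|s|}\phi(t).
\end{equation}
So $\phi'$ and $\phi''$ are bounded, and $\cL(E*\phi)=E*\cL\phi$. By
(\ref{prof2}) and Lemma~\ref{key},
\begin{equation}\label{conv}
p\phi=m*\phi+E*k*f(\phi).
\end{equation}

For $M=\sup\phi$, this gives $(1+b)M\le\max_{[0,M]}f$. That is impossible
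if $M>\kappa$, because $f(s)\le(1+b)\kappa$ for $s\le\kappa$ and
$f(s)<(1+b)s$ for $s>\kappa$. Thus $\phi\le\kappa$. For
$\ell=\liminf_{t\to+\infty}\phi(t)>0$, Fatou's lemma and (\ref{conv})
give $(1+b)\ell\ge f(\ell)$, that is, $\ell\ge g(\ell)$. Hence
$\phi(+\infty)=\kappa$.

Next, {\it two continuous solutions $0\le\phi\le\psi\le\kappa$ of
(\ref{conv}) that agree at one point agree everywhere.} Indeed, $E*k>0$
forces $f(\phi)\equiv f(\psi)$. Then $p(\psi-\phi)=m*(\psi-\phi)$, and
$\int_\R m<p$ gives $\psi\equiv\phi$. Taking $\psi\equiv\kappa$, we see
that every semi-wavefront is strictly less than $\kappa$.

\paragraph{Step II: behavior at $-\infty$}
By {\bf(R)}, the strictly convex function $\chi_0$ has exactly two real
zeros $0<\mu_0\le\mu_1$, counted with multiplicity. We claim that
\begin{equation}\label{as}
\phi(t)\sim A|t|^je^{\nu t},\quad t\to-\infty,
\end{equation}
for some $A>0$, $j\in\{0,1\}$ and $\nu\in\{\mu_0,\mu_1\}$. Set
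\[
Py=y''-(\mu_0+\mu_1)y'+\mu_0\mu_1y,\qquad \cL_0y=y''-cy'-y+a\,k*y .
\]
Every solution of $Py=0$ also solves $\cL_0y=0$. Let $Z$ be the solution
of $PZ=0$ with $Z(0)=0$ and $Z'(0)=1$, so that $Z(t)$ has the sign of
$t$. Define
\[
(Jy)(t)=y(t)+a\int_\R k(ds)\int_s^0Z(u-s)\,y(t-u)\,du,\qquad W=J\phi .
\]
For $y\ge0$ the inner integral is non-negative, whatever the sign of $s$.
Together with (\ref{har}) and {\bf(K)}, this gives $\phi\le W\le C\phi$.

Fix $t$, and let $Y$ solve $PY=0$ with $Y(t)=\phi(t)$ and
$Y'(t)=\phi'(t)$. Then $(P\phi)(t)=(\phi-Y)''(t)$ and, by variation of
constants,
\[
\int_s^0Z(u-s)\,(P\phi)(t-u)\,du=(\phi-Y)(t-s).
\]
Consequently,
\[
(PW)(t)=(JP\phi)(t)=\cL_0(\phi-Y)(t)=(\cL_0\phi)(t)
=k*\bigl(a\phi-g(\phi)\bigr)(t).
\]
By (\ref{har}), $W$ thus solves an ordinary differential equation
$PW=q(t)W$, with $q$ continuous and $|q|\le CW^\theta$. In particular,
$q(-\infty)=0$. In reversed time this is a small perturbation of an
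exponentially stable equation, so $W$, and hence $q$, decays
exponentially at $-\infty$.

We now use a classical fact \cite[Chapter XI, Section 9]{H}. If $q$ is
continuous and $\int_{-\infty}^0|tq(t)|\,dt<\infty$, then
$u''=(\lambda^2+q)u$ has two solutions that are asymptotic at $-\infty$
to $e^{\pm\lambda t}$ when $\lambda>0$, and to $1$ and $t$ when
$\lambda=0$. Applied to $u=e^{-(\mu_0+\mu_1)t/2}W$, with
$\lambda=(\mu_1-\mu_0)/2$, it shows that $W$ has an asymptotic form as in
(\ref{as}).

It remains to prove that $\phi/W$ has a limit at $-\infty$. Choose
$t_n\to-\infty$ along which $\phi/W$ tends to its upper limit $\gamma$,
and put $\phi_n=\phi(t_n+\cdot)/W(t_n)$. The asymptotic form of $W$ gives
$\phi_n(t)\le C(1+|t|)e^{\nu t}$ on $\R$, with $C$ independent of $n$. By
(\ref{har}), a subsequence of $\phi_n$ converges locally uniformly to a
function $\Phi$. It satisfies $\Phi\le\gamma e_\nu$ and $\Phi(0)=\gamma$,
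where $e_\nu(t)=e^{\nu t}$. Since $Q(\nu)<0$, we have $z_-<\nu<z_+$, and
dominated convergence in (\ref{G}) gives $\Phi=a\,G*k*\Phi$. The function
$e_\nu$ solves the same equation and $G*k>0$, so $\Phi=\gamma e_\nu$.
Passing to the limit in $(J\phi_n)(0)=1$, we find
$\gamma=1/(Je_\nu)(0)$. The same argument, with $\Phi\ge\gamma e_\nu$,
gives this value for the lower limit. This proves (\ref{as}).

\paragraph{Step III: sliding}
Let $\phi,\psi$ be semi-wavefronts, and write
$\psi_\tau=\psi(\cdot+\tau)$. We claim that
\begin{equation}\label{sl}
\limsup_{t\to-\infty}\frac{\phi(t)}{\psi(t)}\le1
\quad\Longrightarrow\quad
\phi<\psi_\tau\ \mbox{ on $\R$ for all }\tau>0 .
\end{equation}
Fix $\eta>0$. The function $\psi$ satisfies (\ref{as}) and is bounded
away from zero on every right half-line. Hence
$\inf_{\tau\ge\eta}\psi_\tau(t)/\psi(t)\to e^{\nu\eta}>1$ as
$t\to-\infty$. So there is $t_0$ such that $\phi<\psi_\tau$ on
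$(-\infty,t_0]$ for all $\tau\ge\eta$. Choose $\sigma>0$ such that $g$
decreases on $[\kappa-\sigma,\kappa]$, and $t_1>t_0$ such that
$\psi\ge\kappa-\sigma$ on $[t_1,\infty)$. The set
\[
S=\{\tau\ge\eta:\ \phi\le\psi_\tau\mbox{ on }[t_0,t_1]\}
\]
is closed. It contains all large $\tau$, because
$\phi<\kappa=\psi(+\infty)$.

Let $\tau\in S$ and $d=\sup(\phi-\psi_\tau)\ge0$. Wherever
$\phi>\psi_\tau$, both values lie in $[\kappa-\sigma,\kappa]$. Together
with {\bf(ST)}, this shows that $f(\phi)-f(\psi_\tau)\le bd$ on $\R$. Now
(\ref{conv}) gives $pd\le(p-1-b)d+bd$, so $d=0$. By Step I,
$\phi<\psi_\tau$ on $\R$. Therefore $S$ is also open in $[\eta,\infty)$,
and $S=[\eta,\infty)$. This proves (\ref{sl}).

Taking $\psi=\phi$ in (\ref{sl}), we see that $\phi$ is strictly
increasing. For two semi-wavefronts, (\ref{as}) shows that $\phi/\psi$
has a limit in $[0,\infty]$ at $-\infty$. If this limit were $0$, then
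(\ref{sl}) would apply to every translate of $\psi$ and give
$\phi\le\psi(-\infty)=0$. By symmetry, the limit is not $\infty$ either.
After a translation it equals $1$, and then (\ref{sl}) yields
$\phi\le\psi\le\phi$. \hfill$\square$

\end{document}
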